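\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Ascending chains from products of cubic graphs]{Ascending chains of
irreducible lattices from Cartesian products of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Caprace and Vast on
ascending chains of irreducible vertex-transitive lattices in products of
$n \geq 2$ regular trees. It applies to all degrees $d_1 \geq 3$ and
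$d_2, \dots, d_n \geq 6$. The irreducibility and the chain come from two
unrelated actions on cubic graphs, which are combined by forming Cartesian
products and passing to universal covers. For two trees, a variant covers all
degrees $d_1, d_2 \geq 3$ except $d_1 = d_2 = 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_d$ be the regular tree of degree $d \geq 3$. A \textbf{cocompact lattice}
in $\Aut(T_{d_1}) \times \dots \times \Aut(T_{d_n})$ is a discrete subgroup with
compact quotient. We call it \textbf{irreducible} if its projection to
$\prod_{i \in I} \Aut(T_{d_i})$ is non-discrete for every non-empty proper subset
$I$ of $\{1, \dots, n\}$; this is condition (Irr3) in \cite{CLB}. For a single
tree, infinite ascending chains of cocompact lattices go back to Bass--Kulkarni
\cite{BK90}. For several trees, work of Glasner \cite{Gla03}, Burger--Mozes
\cite{BM14} and Caprace--Le Boudec \cite{CLB} rules out such chains of
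irreducible lattices under hypotheses on the local actions.

Caprace and Vast recently showed that some hypothesis is needed. Their main
theorem \cite[Theorem~1.1]{CV} says that, given $n \geq 2$ and a prime power $q$,
one can find powers $q_1 = q, q_2, \dots, q_n$ of $q$ for which
$\prod_i \Aut(T_{2q_i})$ has an infinite strictly ascending chain of irreducible
vertex-transitive cocompact lattices. Their proof uses $S$-arithmetic affine
groups over global function fields, acting on products of Diestel--Leader graphs.
We prove the following stronger statement by elementary means.

\begin{thm}[See \S\ref{sec:chains}]\label{thm:main}
Let $n \geq 2$, $d_1 \geq 3$ and $d_2, \dots, d_n \geq 6$ be integers. Then
$\Aut(T_{d_1}) \times \dots \times \Aut(T_{d_n})$ has irreducible
vertex-transitive cocompact lattices $\Gamma_0 < \Gamma_1 < \Gamma_2 < \cdots$,
all inclusions being strict.
\end{thm}

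The theorem of Caprace and Vast follows on taking $q_2 = \dots = q_n = q^2$, since
$2q \geq 4$ and $2q^2 \geq 8$. If $q \geq 3$ one may take all $q_i$ equal to $q$,
which also recovers \cite[Corollary~5.6(ii)]{CV}. In \cite[Remark~5.7]{CV} it is
asked whether all degrees $d_i \geq 3$ are possible. A variant of our proof, given
in \S\ref{sec:small}, answers this for $n = 2$ except when $d_1 = d_2 = 3$. The
results of \cite{CV} on bi-reversible automata are not considered here.

The point of the proof is that the irreducibility and the chain can be produced
separately. We take one group $G$ acting regularly on the vertices of a product
$X \times Y$ of cubic graphs, non-discretely on each factor. We also take an
ascending chain of groups $H_k$ acting on a third cubic graph $L$. The direct
products $G \times H_k$ act on $X \times Y \times L$. Now regard the Cartesian
product of $Y$ and $L$ as a \emph{single} graph of degree $6$. Its universal cover
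is a tree, so the groups $G \times H_k$ lift to a chain of lattices in
$\Aut(T_3) \times \Aut(T_6)$, and these are irreducible because of $G$. For $n$
trees, we use one copy of $G$ to link each factor to the next.

The ingredients have known sources. Lifting from a product of graphs to a product
of trees is a standard device, used in \cite{GM05} and in \cite{CV}. The groups
$H_k$ form a chain of Bass--Kulkarni type. The relations used to build $G$ are
those of Radu's irreducible group $\Gamma_{3,3}$ of degree $(3,3)$; see
\cite{Rad20} and \cite[\S 4]{Cap19}. What is new is their combination through
Cartesian products. We prove everything we use, relying only on basic covering
theory and on the definition of the topology of $\Aut(T_d)$.

\section{Lifting to products of trees}\label{sec:lift}

Our graphs are connected, locally finite and without loops. Multiple edges are
allowed, and automorphisms act on edges as well as on vertices. The
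\textbf{Cartesian product} $X \cart X'$ has vertex set $VX \times VX'$ and edge set
$(EX \times VX') \sqcup (VX \times EX')$. It carries an action of
$\Aut(X) \times \Aut(X')$. If $X$ and $X'$ are regular of degrees $d$ and $d'$,
then $X \cart X'$ is regular of degree $d + d'$.

Let $\cG_1, \dots, \cG_n$ be regular graphs of degrees $d_1, \dots, d_n \geq 3$,
with base vertices $o_1, \dots, o_n$, and let $A \leq \prod_i \Aut(\cG_i)$. For
$I \subseteq \{1, \dots, n\}$, we write $A(I)$ for the stabilizer of
$(o_i)_{i \in I}$ in the image of $A$ in $\prod_{i \in I} \Aut(\cG_i)$. Fix
universal coverings $T_{d_i} \to \cG_i$ and base vertices $\tilde o_i$ above
$o_i$. The \textbf{lift} of $A$ is the group
$\tilde A \leq \prod_i \Aut(T_{d_i})$ of all tuples $(\tilde g_i)$ such that, for
some $(g_i) \in A$, each $\tilde g_i$ is a lift of $g_i$.

\begin{lem}\label{lem:lift}
Suppose that $A$ is transitive on $\prod_i V\cG_i$, that $A(\{1, \dots, n\})$ is
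finite, and that $A(I)$ is infinite for every non-empty proper subset $I$. Then
$\tilde A$ is an irreducible vertex-transitive cocompact lattice. Moreover, if $A$
is properly contained in $B \leq \prod_i \Aut(\cG_i)$, then $\tilde A$ is properly
contained in $\tilde B$.
\end{lem}

\begin{proof}
Given $g \in \Aut(\cG_i)$ and a vertex $u$ above $g(o_i)$, exactly one lift of $g$
sends $\tilde o_i$ to $u$. Conversely, $g$ is determined by any of its lifts. Apply
these two facts in each coordinate. They show that $\tilde A$ is
vertex-transitive, that $\tilde A(I) \cong A(I)$ for all $I$, and that lifting
preserves proper inclusions.

The stabilizer of $(\tilde o_i)_{i \in I}$ in $\prod_{i \in I} \Aut(T_{d_i})$ is
compact and open. Hence the projection of $\tilde A$ to that sub-product is
discrete if and only if $\tilde A(I)$ is finite. So $\tilde A$ is discrete and its
projections to the proper sub-products are not. It is cocompact because it is
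vertex-transitive and vertex stabilizers are compact.
\end{proof}

\section{An irreducible action on two cubic graphs}\label{sec:seed}

Let $W = \langle a, b, c \mid a^2, b^2, c^2 \rangle$. Its elements are the
\textbf{reduced words} in $a, b, c$, that is, those with no two consecutive letters
equal. Let $X$ be its Cayley graph, a cubic tree with base vertex $1$. We view $W$
as a subgroup of $\Aut(X)$ by left multiplication. Consider three operations on
words:
\begin{itemize}
\item $x$ exchanges $a$ and $b$ at each position preceded by an odd number of $c$'s;
\item $y$ exchanges $b$ and $c$ at every position;
\item $z$ exchanges $a$ and $b$ at each position preceded by an even number of $c$'s.
\end{itemize}
Each of them is its own inverse, preserves lengths and prefixes, and is compatible
with deleting a subword $aa$, $bb$ or $cc$. Thus $\Sigma = \{x, y, z\}$ is a set of
three distinct involutions of $X$ fixing the vertex $1$. Putting a letter in front
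of a word, we read off the following relations in $\Aut(X)$:
\begin{equation}\label{eq:rel}
\begin{aligned}
xa &= ax, \qquad & xb &= bx, \qquad & xc &= cz,\\
ya &= ay, & yb &= cy, & yc &= by,\\
za &= bz, & zb &= az, & zc &= cx.
\end{aligned}
\end{equation}
They give $\Sigma W \subseteq W \Sigma$, and hence $\Sigma W = W \Sigma$ by taking
inverses.

Set $G = \langle W, \Sigma \rangle \leq \Aut(X)$. Let $Y$ be the simple graph with
vertex set $G/W$ and base vertex $W$, in which the neighbors of $gW$ are $gxW$,
$gyW$ and $gzW$. This set of neighbors does not depend on the representative $g$,
because $W \Sigma W = \Sigma W$. Adjacency is symmetric because $\Sigma$ consists
of involutions. The cosets $W, xW, yW, zW$ are distinct, since $W$ meets the
stabilizer of $1 \in VX$ trivially. Finally, $Y$ is connected since $W$ and
$\Sigma$ generate $G$. So $Y$ is a cubic graph, on which $G$ acts by left
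multiplication.

\begin{prop}\label{prop:seed}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item The group $G$ acts regularly on $VX \times VY$.
\item The subgroup $D = \langle x, y \rangle$ fixes the base vertex of $X$ and has
infinite image in $\Aut(X)$.
\item The subgroup $W$ fixes the base vertex of $Y$ and has infinite image in
$\Aut(Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The group $G$ is transitive on $VY$, and the stabilizer $W$ of the base vertex
acts regularly on $VX$.

(ii) Let $v_m = baba\cdots$ be the alternating word of length $m$. It suffices to
show that its orbit satisfies
\begin{equation}\label{eq:growth}
|Dv_m| \geq 2\,|Dv_{m-1}| \qquad \text{for all } m \geq 1.
\end{equation}
As $D$ fixes the vertices $1$ and $a$, the orbit $Dv_m$ consists of reduced words
of length $m$ beginning with $b$ or $c$. The involution $y$ fixes no such word, so
$|Dv_m|$ is even. Therefore the involution $x$ has an even number of fixed points
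in $Dv_m$. Now $x$ fixes a reduced word exactly when no $c$ occurs before its last
position. The only possible fixed points in $Dv_m$ are thus $v_m$ and $v_{m-1}c$.
The first lies in $Dv_m$, hence so does the second.

Deleting the last letter is a $D$-equivariant map from $Dv_m$ onto $Dv_{m-1}$. Its
fibers all have the same size, and the fiber over $v_{m-1}$ contains both $v_m$ and
$v_{m-1}c$. This proves \eqref{eq:growth}.

(iii) Suppose that $g = (ba)^k = v_{2k}$ acts trivially on $Y$ for some $k \geq 1$,
and let $h \in D$. Then $hgh^{-1}$ also acts trivially on $Y$, so it belongs to
$W$. It sends the vertex $1$ of $X$ to the vertex $h(g)$, so it is left
multiplication by the word $h(g)$. Consequently
$$h(g^2) = (hgh^{-1})^2(1) = h(g)^2 \qquad \text{for all } h \in D.$$
Thus $|Dv_{4k}| \leq |Dv_{2k}|$, contradicting \eqref{eq:growth}. So $ba$ has
infinite order on $Y$.
\end{proof}

\begin{remark}
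The orbit computation in (ii) is a form of the known transitivity of the dual of
the Bellaterra automaton on reduced words; see \cite[\S 1.10]{Nek05} and
\cite[Lemma~6.2]{MP}. Comparing the fixed points of two involutions is familiar
from \cite{Zag90}. The passage from (ii) to (iii) is modeled on
\cite[Proposition~1.2]{BM00}.
\end{remark}

\section{Ascending chains}\label{sec:chains}

Let $L$ be the cubic graph with vertex set $\ZZ$ and base vertex $0$ in which, for
each $m \in \ZZ$, one edge joins $2m-1$ to $2m$ and two edges join $2m$ to $2m+1$.
We call the latter pair the $m$-th \textbf{double edge}, and give its two members
the colors $0$ and $1$.

\begin{lem}\label{lem:line}
There is a strictly ascending chain $H_0 < H_1 < \cdots$ of subgroups of $\Aut(L)$
which are vertex-transitive with finite vertex stabilizers.
\end{lem}

\begin{proof}
The reflections $\alpha \colon v \mapsto -1-v$ and $\beta \colon v \mapsto 1-v$
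generate a group $\Delta$ acting regularly on $\ZZ$. We let it act on $L$
preserving colors. Let $P_k$ be the finite group of $2^k$-periodic functions
$f \colon \ZZ \to \ZZ/2\ZZ$. We let $f$ act on $L$ by fixing every vertex and
exchanging the two members of the $m$-th double edge exactly when $f(m) = 1$. This
action is faithful. On the indices of the double edges, $\alpha$ and $\beta$ act by
$m \mapsto -1-m$ and $m \mapsto -m$, so they normalize $P_k$. The group
$H_k = P_k \rtimes \Delta$ is vertex-transitive with vertex stabilizer $P_k$, and
$P_k$ is a proper subgroup of $P_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_r$ be the complete graph on $r \geq 1$ vertices. It has degree $r-1$, and a
cyclic group acts regularly on its vertices. Define
\begin{align*}
\cG_1 &= X \cart K_{d_1-2},\\
\cG_i &= Y \cart X \cart K_{d_i-5} \qquad (1 < i < n),\\
\cG_n &= Y \cart L \cart K_{d_n-5}.
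\end{align*}
Then $\cG_i$ is regular of degree $d_i$. We choose base vertices in the complete
graphs arbitrarily, and give $\cG_i$ the product base vertex $o_i$. Set
$$A_k = G_1 \times \dots \times G_{n-1} \times H_k \times C.$$
Here $G_i$ is a copy of $G$ acting on the factor $X$ of $\cG_i$ and on the factor
$Y$ of $\cG_{i+1}$, the group $H_k$ acts on $L$, and $C$ is the product of the $n$
cyclic groups acting on the complete graphs. Each of these groups acts trivially on
all remaining factors.

By Proposition~\ref{prop:seed}(i) and Lemma~\ref{lem:line}, the group $A_k$ is
transitive on $\prod_i V\cG_i$, and the stabilizer of $(o_1, \dots, o_n)$ is the
finite group $P_k$. Since $P_k$ acts faithfully on $L$, the groups $A_k$ form a
strictly ascending chain of subgroups of $\prod_i \Aut(\cG_i)$.

Let $I$ be a non-empty proper subset of $\{1, \dots, n\}$. There is an index
$i < n$ such that exactly one of $i$ and $i+1$ lies in $I$.
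\begin{itemize}
\item Suppose $i \in I$ and $i+1 \notin I$. By Proposition~\ref{prop:seed}(ii), the
copy of $D$ in $G_i$ fixes $o_j$ for all $j \neq i+1$ and has infinite image in
$\Aut(\cG_i)$.
\item Suppose $i \notin I$ and $i+1 \in I$. By Proposition~\ref{prop:seed}(iii), the
copy of $W$ in $G_i$ fixes $o_j$ for all $j \neq i$ and has infinite image in
$\Aut(\cG_{i+1})$.
\end{itemize}
In both cases $A_k(I)$ is infinite. By Lemma~\ref{lem:lift}, the lifts
$\Gamma_k = \tilde A_k$ form the required chain.
\end{proof}

\section{Smaller degrees}\label{sec:small}

This section is not needed for Theorem~\ref{thm:main}. We lower the last degree by
placing the double edges inside a cover of $Y$.

\begin{prop}\label{prop:small}
Theorem~\ref{thm:main} remains true with the condition $d_n \geq 6$ weakened to
$d_n \geq 4$. In particular, its conclusion holds for $n = 2$ and all
$d_1, d_2 \geq 3$ with $(d_1, d_2) \neq (3,3)$.
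\end{prop}

\begin{proof}
Let $G' \leq G \times \Delta$ be generated by $W = W \times \{1\}$ and the
involutions $x' = (x, \alpha)$, $y' = (y, \beta)$, $z' = (z, \alpha)$. It acts on
$X$ through $G$, and on $L$ through $\Delta$. The relations \eqref{eq:rel} hold for
$x', y', z'$. As in \S\ref{sec:seed}, we therefore obtain a cubic graph $Y'$ with
vertex set $G'/W$, and $G'$ acts regularly on $VX \times VY'$. The group
$\langle x', y' \rangle$ acts on $X$ as $D$ does. The group $W$ has infinite image
in $\Aut(Y')$, because $G'/W$ maps equivariantly onto $G/W$. So
Proposition~\ref{prop:seed} holds for $G'$ and $Y'$, with $\langle x', y' \rangle$
in place of $D$.

Since $y'$ normalizes $W$, the edges $\{gW, gy'W\}$ form a $G'$-invariant perfect
matching of $Y'$. Replace each of them by a double edge with colors $0$ and $1$.
The resulting graph $Y''$ is $4$-regular, and $G'$ acts on it preserving colors.
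The map $(g, \delta)W \mapsto \delta(0)$ from $VY''$ onto $VL$ is $G'$-equivariant.
It sends the endpoints of any double edge to a pair $\{\delta(0), \delta(1)\}$,
which is the pair of endpoints of a double edge of $L$. Let $f \in P_k$ act
trivially on $X$, and act on $Y''$ by exchanging the members of a double edge
exactly when it does so for the corresponding double edge of $L$. This action is
faithful, and it is normalized by $G'$.

The groups $P_k \rtimes G'$ thus form a strictly ascending chain in
$\Aut(X) \times \Aut(Y'')$. They are vertex-transitive with vertex stabilizer
$P_k$. The proof of Theorem~\ref{thm:main} now applies with
$\cG_n = Y'' \cart K_{d_n-3}$, and with $P_k \rtimes G'$ in place of
$G_{n-1} \times H_k$. For the last assertion, exchange the two trees if necessary.
\end{proof}

\begin{remark}
Our method does not decide the case of $\Aut(T_3) \times \Aut(T_3)$. For
$n \geq 3$, it requires all but two of the degrees to be at least $6$.
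\end{remark}

\end{document}
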